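# Design isomorphism and equivalence of bent functions: a computer-free treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polujan and Pott compared extended-affine equivalence of $(n,m)$-bent functions with isomorphism of their addition and translation designs. For vectorial bent functions in six variables, they showed that the translation design determines the function up to equivalence, by classifying all such functions with a computer. We prove this by a short argument that needs neither a classification nor a computation, and that applies whenever $m\ge2$ and $n\le 2m+2$. We also give direct proofs, a few lines each, of their other two comparison theorems: addition designs always determine the equivalence class, and translation designs of Boolean bent functions fail to do so for every even $n\ge6$. The second proof also produces vectorial examples, which answers one of their questions.

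## I. Introduction

Bent functions, introduced by Rothaus [12] and extended to several outputs by Nyberg [10], are the mappings $\mathbb F_2^n\to\mathbb F_2^m$ that lie farthest from the affine ones. Each bent function $F$ gives rise to two incidence structures. The blocks of the *addition design* $\mathbb D(F)$ are the minimum weight words in the code spanned by the components of $F$ and the affine functions. The blocks of the *translation design* $\operatorname{dev}(\mathcal G_F)$ are the translates of the graph of $F$. Extended-affine equivalent (EA-equivalent) functions have isomorphic designs, and it is natural to ask when the converse holds.

For Boolean functions, Dillon and Schatz [6] and Bending [2] proved the converse for addition designs. Edel and Pott [8] found two inequivalent bent functions in six variables whose supports have isomorphic developments. Polujan and Pott [11] then established the following comparison.

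- **(A)** Two $(n,m)$-bent functions are EA-equivalent if and only if their addition designs are isomorphic [11, Theorem II.4].
- **(B)** For every even $n\ge6$ there are EA-inequivalent Boolean bent functions with isomorphic translation designs [11, Theorem III.8].
- **(C)** Two $(6,m)$-bent functions with $m\ge2$ are EA-equivalent if and only if their translation designs are isomorphic [11, Theorem IV.9].

Statement (C) is by far the most expensive. Its proof lists tens of millions of Boolean bent functions, extends class representatives one coordinate at a time, sorts the extensions into $9+13$ classes, and compares the resulting designs in Magma. We know of no earlier proof that avoids this classification.

The main goal of this paper is to prove (C) by hand. The proof shows that, unless $F$ is quadratic, the translation group can be recovered from the design up to conjugacy. The quadratic case amounts to taking a square root in a finite field. Apart from elementary group theory, we use only the two standard facts (N1) and (N2) below. We bypass the enumeration in [11, Theorem IV.8] and do not reprove it.

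Several ideas come from earlier work. Reducing an isomorphism problem to conjugacy of regular subgroups goes back to Babai [1]. Yoshiara [14] and Dempwolff and Edel [5] used Sylow arguments for translation groups of APN functions. The description of abelian regular affine groups by a multiplication is due to Caranti, Dalla Volta and Sala [3]. The square root step resembles the comparison of isotopy and strong isotopy by Coulter and Henderson [4].

After fixing notation in Subsection I-A, we prove (A) in Section II. In Section III we prove (B) and its vectorial analogue. Section IV contains the proof of (C), and Section V collects the results.

### A. Preliminaries

Put $V=\mathbb F_2^n$ and $W=\mathbb F_2^m$ with $n,m\ge1$. The *components* of $F\colon V\to W$ are the Boolean functions $F_b=\langle b,F\rangle$ for $b\in W$. The function $F$ is *$(n,m)$-bent* if $F_b+\ell$ has weight $2^{n-1}\pm2^{n/2-1}$ for all $b\ne0$ and all affine $\ell$. In particular, no such $F_b+\ell$ is balanced. We use two results of Nyberg [10].

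- **(N1)** $F$ is bent if and only if every derivative $x\mapsto F(x+c)+F(x)$ with $c\neq0$ takes all values in $W$ equally often.
- **(N2)** If an $(n,m)$-bent function exists, then $n\ge2m$.

Functions $F$ and $F'$ are *EA-equivalent* if $F'\circ A_2=A_1\circ F+A_3$, where $A_1$ is a linear permutation of $W$, $A_2$ is an affine permutation of $V$, and $A_3\colon V\to W$ is affine.

A function $F$ is *quadratic* if all its derivatives are affine. This property is invariant under EA-equivalence. The *polar form* of a quadratic function is the alternating bilinear map
$$B(x,y)=F(z+x+y)+F(z+x)+F(z+y)+F(z),$$
which does not depend on $z$. It determines $F$ up to an affine summand.

Let $G=V\oplus W$, and let $R=\mathcal G_F=\{(x,F(x)):x\in V\}$. The set $R$ has exactly one point in each coset of $W$. If $F$ is bent, (N1) gives
$$|R\cap(R+d)|=\begin{cases}2^{n-m}&\text{if } d\notin W,\\ 0&\text{if } d\in W\setminus\{0\}.\end{cases}\tag{I.1}$$
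The design $\operatorname{dev}(R)$ has point set $G$ and blocks $R+y$ for $y\in G$. Isomorphisms of designs are regarded as bijections of the point sets.

## II. Addition designs of bent functions

In this section we prove (A). We identify the blocks of $\mathbb D(F)$ with their indicator functions on $V$. Thus the blocks are the functions $F_b+\ell$, with $\ell$ affine, of weight $2^{n-1}-2^{n/2-1}$. The proof in [11] passes through CCZ-equivalence, code equivalence and a spanning theorem of Ding, Munemasa and Tonchev [7]. It is enough to look at sums of two blocks, which also appear in [7].

**Theorem II.1.** *Two $(n,m)$-bent functions $F$ and $F'$ are EA-equivalent if and only if $\mathbb D(F)$ and $\mathbb D(F')$ are isomorphic.*

*Proof.* Given an EA-equivalence, $A_2$ is an isomorphism of the designs.

For the converse, note that for each $b\ne0$ and each linear $\ell$, exactly one of $F_b+\ell$ and $F_b+\ell+1$ is a block. So every nonzero linear function is, up to a constant, a sum of two blocks. On the other hand, a balanced sum of two blocks is affine, because the sum of blocks with different $b$ is bent. The same holds for $F'$.

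Let $\pi$ be a permutation of $V$ such that $f\mapsto f\circ\pi$ takes the blocks of $\mathbb D(F')$ to those of $\mathbb D(F)$. It preserves balanced sums of two blocks, so $\ell\circ\pi$ is affine for every linear $\ell$. Hence $\pi$ is affine.

It follows that $F'_b\circ\pi\equiv F_{\lambda(b)}$ modulo affine functions, with $\lambda(b)\ne0$ for $b\neq0$. No nonzero component of $F$ is affine, so $\lambda(b)$ is unique and $\lambda$ is a linear permutation. Therefore $F'\circ\pi+\lambda^{T}\circ F$ is affine. ∎

## III. Inequivalent bent functions with isomorphic translation designs

Statement (B) follows from one polynomial identity. Over $\mathbb F_2$, the substitution below appears in Wu, Wang and Hyun [13, Lemma III.1]. We observe that it works over every field of characteristic two.

**Theorem III.1.** *Let $m\ge1$, and let $n=6m$ or let $n\ge8m$ be even. Then there are EA-inequivalent $(n,m)$-bent functions with isomorphic translation designs. For $m=1$ this covers all even $n\ge6$.*

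*Proof.* Identify $W$ with $K=\mathbb F_{2^m}$, and write $V=K^3\times K^3\times X$, where $\dim X=2j=n-6m$. If $j=0$, put $H=0$. Otherwise $j\ge m$, and we let $H\colon X\to K$ be multiplication in $\mathbb F_{2^j}$ followed by a surjective linear map to $K$. This is a quadratic bent function. Define
$$F(x,y,t)=x\cdot y+H(t),\qquad F'(x,y,t)=F(x,y,t)+x_1x_2x_3 .$$
Consider derivatives in a direction $(a,b,c)\neq0$. Those of $F$ are surjective affine maps. That of $F'$ is surjective and affine in $y$ if $a\ne0$, and equals that of $F$ if $a=0$. So both functions are bent. They are inequivalent, since $F$ is quadratic and $F'$ has algebraic degree three.

Put $q(x)=(x_2x_3,\,x_1x_3,\,x_1x_2)$. Expanding both sides shows that
$$(x+x')\cdot\bigl(q(x)+q(x')\bigr)=(x_1+x_1')(x_2+x_2')(x_3+x_3').$$
Hence the involution $\pi(x,y,t)=(x,y+q(x),t)$ satisfies $F(\pi z+\pi z')=F'(z+z')$ for all $z,z'\in V$. Thus $(z,u)\mapsto(\pi z,u)$ maps each block $\mathcal G_{F'}+(z',v)$ onto the block $\mathcal G_F+(\pi z',v)$. ∎

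**Remark III.2.** Open Problem V.1 of [11] asks whether such pairs exist for $m\ge2$. By Theorem III.1 they exist for every $m$.

## IV. Vectorial bent functions determined by their translation designs

We now show that such pairs do not exist when $m\ge2$ and $n\le2m+2$. Throughout this section, $F$ and $F'$ are $(n,m)$-bent functions with graphs $R$ and $R'$. We write $T$ for the group of translations of $G$, and $T_W$ for the subgroup of translations by elements of $W$.

### A. Two lemmas and the quadratic case

The *point classes* of $\operatorname{dev}(R)$ are the cosets of $W$, and the *block classes* are the $T_W$-orbits on blocks. By (I.1), two distinct points are in the same class exactly when no block joins them. Two distinct blocks are in the same class exactly when they are disjoint. So isomorphisms map classes to classes.

**Lemma IV.1.** *The group $T_W$ consists of all automorphisms of $\operatorname{dev}(R)$ that stabilize every point class and every block class. Consequently, every isomorphism $\operatorname{dev}(R)\to\operatorname{dev}(R')$ normalizes $T_W$.*

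*Proof.* The elements of $T_W$ stabilize all classes. Let $\theta$ be any automorphism that does so. After composing with an element of $T_W$, we may assume that $\theta(0)=0$.

A point lies on exactly one block of each class, and a block contains exactly one point of each class. So if $\theta$ fixes a point $z$, it fixes all blocks through $z$ and all points on them. Hence it fixes every point outside $z+W$. Applying this to $z=0$ and then to some $z\notin W$ gives $\theta=1$. ∎

Let $X\neq0$ be a finite vector space over $\mathbb F_2$. We call an alternating bilinear map $B\colon X\times X\to W$ a *bent form* if $B(x,\cdot)$ is surjective for every $x\ne0$. By (N1), the polar form of a quadratic bent function is a bent form.

**Lemma IV.2.** *Let $B$ be a bent form on $X$.*

1. *We have $\dim X\ge2m$.*
2. *Suppose that $\dim X<4m$, and let $\gamma\in\operatorname{End}(X)$ satisfy $B(x,\gamma x)=0$ for all $x$. Then $\mathbb F_2[\gamma]$ is a field, and $B(\alpha x,y)=B(x,\alpha y)$ for all $\alpha\in\mathbb F_2[\gamma]$.*

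*Proof.* 1. For a basis $(e_i)$ of $X$, the function $\sum_{i<j}x_ix_jB(e_i,e_j)$ has polar form $B$. It is bent by (N1), so (N2) applies.

2. Polarizing $B(x,\gamma x)=0$ gives $B(\gamma x,y)=B(x,\gamma y)$, and this identity extends to polynomials in $\gamma$. Moreover,
$$B(x,\gamma^{2i}x)=B(\gamma^ix,\gamma^ix)=0,\qquad B(x,\gamma^{2i+1}x)=B(\gamma^ix,\gamma\gamma^ix)=0.$$
So for every nonzero $\alpha\in\mathbb F_2[\gamma]$, the map $(x,y)\mapsto B(\alpha x,y)$ induces a bent form on $X/\ker\alpha$. By part 1, $\operatorname{rank}\alpha\ge2m$.

If $\alpha\beta=0$ for nonzero $\alpha,\beta\in\mathbb F_2[\gamma]$, then $\dim X\ge\operatorname{rank}\alpha+\operatorname{rank}\beta\ge4m$, a contradiction. Thus $\mathbb F_2[\gamma]$ is a finite integral domain, and hence a field. ∎

**Proposition IV.3.** *Let $n<4m$. If $F$ and $F'$ are quadratic and have isomorphic translation designs, then they are EA-equivalent.*

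*Proof.* By Lemma IV.1, an isomorphism $\Phi$ satisfies $\Phi(z+w)=\Phi(z)+Lw$ for $w\in W$, where $L$ is a linear permutation of $W$. Replacing $F'$ by $L^{-1}\circ F'$, we may assume that $L=1$. Then $\Phi$ acts on points and blocks by
$$(x,u)\mapsto(\pi x,\,u+A(x)),\qquad R+(y,v)\mapsto R'+(\sigma y,\,v+C(y)),$$
where $\pi,\sigma$ are permutations of $V$ and $A,C\colon V\to W$ are functions. Preservation of incidence means that
$$F'(\pi x+\sigma y)=F(x+y)+A(x)+C(y).$$

Let $B,B'$ be the polar forms of $F,F'$, and put $\pi_0=\pi+\pi(0)$ and $\sigma_0=\sigma+\sigma(0)$. Adding the equations for $(x,y)$, $(x,0)$, $(0,y)$ and $(0,0)$ gives
$$B'(\pi_0x,\sigma_0y)=B(x,y).$$
Since $B'$ is nondegenerate, the bijections $\pi_0$ and $\sigma_0$ are linear.

For $\gamma=\sigma_0^{-1}\pi_0$ we have $B'(\pi_0x,\pi_0y)=B(x,\gamma y)$, and in particular $B(x,\gamma x)=0$. By Lemma IV.2, $\mathbb F_2[\gamma]$ is a finite field of characteristic two. It therefore contains an invertible $\delta$ with $\delta^2=\gamma$, and
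$$B'(\pi_0x,\pi_0y)=B(\delta x,\delta y).$$
So $F'\circ\pi_0$ and $F\circ\delta$ differ by an affine function. ∎

### B. Recovering the translation group

**Definition IV.4.** A *Singer group* of $\operatorname{dev}(R)$ is an elementary abelian $2$-group of automorphisms that contains $T_W$ and acts regularly on the points and on the blocks.

The group $T$ is a Singer group. By Lemma IV.1, isomorphisms carry Singer groups to Singer groups. We will use the elementary fact that a permutation of $G$ normalizing $T$ is affine.

**Proposition IV.5.** *Let $m\ge2$ and $n\le2m+2$. If a Singer group $S\ne T$ of $\operatorname{dev}(R)$ normalizes $T$, then $F$ is quadratic.*

*Proof.* **Step 1: a multiplication on $G$.** For $a\in G$, let $s_a$ be the element of $S$ with $s_a(0)=a$. It is affine, so we can define a product $ax$, linear in $x$, and a vector $g(a)$ by
$$s_a(x)=x+a+ax,\qquad s_a(R)=R+a+g(a).$$
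Then $s_a(R+y)=R+y+ay+a+g(a)$. Evaluating $s_as_b=s_bs_a$ and $s_a^2=1$ on points and on the block $R$ gives
$$ab=ba,\qquad aa=0,\qquad a(ax)=0,\qquad a\,g(b)=b\,g(a),\qquad a\,g(a)=0.\tag{IV.1}$$
In particular, the product is bilinear.

Let $Z=\{a\in G:aG=0\}$ and $k=\dim G/Z$. We have $W\subseteq Z$ because $T_W\le S$, and $k\geq1$ because $S\ne T$. The stabilizer $E$ of the block $R$ in the group $TS$ consists of the maps
$$\varphi_a(x)=x+ax+g(a).$$
Since no nontrivial translation stabilizes $R$, we have $\varphi_a=\varphi_b$ exactly when $a+b\in Z$. Hence $|E|=2^k$.

Fix $a\notin Z$, and put $K_a=\{x\in G:ax=0\}$. Then
$$\dim aG+\dim K_a=n+m,\qquad K_a\supseteq aG+W+\langle a,g(a)\rangle .\tag{IV.2}$$
No element of $T_Ws_a$ fixes a point, and $s_a$ fixes no block. These two facts say that
$$a\notin aG+W,\qquad a+g(a)\notin aG.\tag{IV.3}$$
We call $a$ *fixing* if $g(a)\in aG$, that is, if $\varphi_a$ has a fixed point. Otherwise we call $a$ *free*.

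**Step 2: if $a$ is free, then $W\subseteq aG$ and $\dim aG\le3m/2$.** The first claim follows from the usual character argument for multipliers (compare [9]). Suppose that $w\in W\setminus aG$. Since $g(a)$ and $w$ are nonzero modulo $aG$, some linear form $\ell$ on $G$ vanishes on $aG$ and has $\ell(g(a))=\ell(w)=1$. Then $\ell\circ\varphi_a=\ell+1$, so $\ell$ is balanced on $R$. But $x\mapsto\ell(x,F(x))$ is a nonzero component of $F$ plus a linear function, and so is not balanced. Hence $W\subseteq aG$.

By (IV.3), the vectors $a$ and $g(a)$ are linearly independent modulo $aG$. So (IV.2) gives $2\dim aG+2\le n+m\le3m+2$.

**Step 3: every $a\notin Z$ is free.** Suppose that $a$ is fixing, and put $r=\dim aG$. For nonzero $d\in aG$, the set
$$X_a(d)=\{x\in G:\varphi_a(x)=x+d\}$$
is a coset of $K_a$. It is therefore a union of $2^{n-r}$ cosets of $W$, and it contains $2^{n-r}$ points of $R$. All these points lie in $R\cap(R+d)$. By (I.1), $d\notin W$ and $r\ge m$.

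Thus $aG\cap W=0$. Now (IV.2) and (IV.3) give $2r+m+1\le n+m$, so $r\leq m$. Hence $r=m$, and comparing sizes with (I.1) yields
$$X_a(d)=\bigl(R\cap(R+d)\bigr)+W\qquad\text{for all nonzero } d\in aG.\tag{IV.4}$$
The right-hand side does not involve $a$.

Choose $b$ with $d=ab\ne0$. If $b$ were fixing, (IV.4) would give $X_b(d)=X_a(d)$, and so $K_b=K_a$. This is impossible, since $b\in K_b\setminus K_a$. So $b$ is free. The same argument shows that $a+b$ is free, because $a(a+b)=d$.

By Step 2, both $bG$ and $(a+b)G$ contain $W\oplus\langle d\rangle$. Their sum contains $W\oplus aG$. Therefore
$$3m\ \ge\ \dim bG+\dim\,(a+b)G\ \ge\ (m+1)+2m,$$
a contradiction.

**Step 4: $F$ is quadratic.** Let $B(a,b)$ be the $W$-coordinate of $ab\in V\oplus W$. By Steps 2 and 3, $B$ induces a bent form on $G/Z$. Since $m\ge2$, Lemma IV.2(1) gives
$$2m\le k\le n<4m,\qquad\text{and hence}\qquad n-k<2m .$$
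The identity $x\,g(a)=a\,g(x)$ shows that $g$ induces a linear map $\gamma$ of $G/Z$. The identity $a\,g(a)=0$ shows that $B(x,\gamma x)=0$. By Lemma IV.2(2), $\gamma$ is zero or invertible. Note also that $\varphi_a(Z)=Z+g(a)$.

Suppose that $\gamma=0$. Then $E$ permutes the $2^{n-k}$ points of $R\cap Z$, and it does so semiregularly by Step 3. Hence $k\le n-k$, which contradicts $n-k<2m\le k$.

So $\gamma$ is invertible, and $E$ is transitive on the cosets of $Z$. For $d\in Z\setminus W$, the group $E$ commutes with translation by $d$, and so preserves $R\cap(R+d)$. Each coset of $Z$ therefore contains exactly $2^{n-m-k}$ points of this set. Applied to $Z$ itself, this says that the restriction of $F$ to $Z\cap V$ satisfies the condition in (N1). Since $\dim(Z\cap V)=n-k<2m$, (N2) forces $Z\cap V=0$. Thus $Z=W$.

Finally, fix $a\in G$. By (IV.1), multiplication by $a$ induces a map $\mu$ on $G/Z$ with $B(x,\mu x)=0$ and $\mu^2=0$. Since $\mathbb F_2[\mu]$ is a field, $\mu=0$, that is, $aG\subseteq W$.

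Write $g(a)=(c,w)$. Then $\varphi_a(x,u)=(x+c,\,u+ax+w)$, and $\varphi_a(R)=R$ says that
$$F(x+c)+F(x)=ax+w\qquad\text{for all }x\in V.$$
Since $\gamma$ is surjective, every $c\in V$ occurs. So all derivatives of $F$ are affine. ∎

We can now prove the main theorem. For $n=6$ it is statement (C).

**Theorem IV.6.** *Let $F$ and $F'$ be $(n,m)$-bent functions with $m\ge2$ and $n\le2m+2$. The following are equivalent.*

1. *$F$ and $F'$ are EA-equivalent.*
2. *$\operatorname{dev}(\mathcal G_F)$ and $\operatorname{dev}(\mathcal G_{F'})$ are isomorphic.*

*Proof.* An EA-equivalence gives the affine permutation
$$(x,u)\mapsto(A_2x,\ A_1u+A_3x)\tag{IV.5}$$
of $G$. It maps $R$ onto $R'$, and so it is an isomorphism of the designs.

Conversely, let $\Phi\colon\operatorname{dev}(R)\to\operatorname{dev}(R')$ be an isomorphism. Since $n<4m$, Proposition IV.3 and symmetry allow us to assume that $F$ is not quadratic.

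Let $P$ be a Sylow $2$-subgroup of $\operatorname{Aut}(\operatorname{dev}(R))$ containing $T$, and let $N$ be the normalizer of $T$ in $P$. By Proposition IV.5, $T$ is the only Singer group contained in $N$. Hence every element of $P$ that normalizes $N$ also normalizes $T$, and so lies in $N$. A proper subgroup of a finite $2$-group is smaller than its normalizer, so $N=P$.

By Sylow's theorem, some conjugate of the Singer group $\Phi^{-1}T\Phi$ lies in $P$, and this conjugate must be $T$. After composing $\Phi$ with an automorphism, we may therefore assume that $\Phi$ normalizes $T$. Then $\Phi$ is affine. It permutes the cosets of $W$, so it has the form (IV.5). After composing with a translation, it maps $R$ onto $R'$. This says that $F'\circ A_2=A_1\circ F+A_3$. ∎

## V. Summary and concluding remarks

The table records when isomorphism of designs implies EA-equivalence of $(n,m)$-bent functions, with $n$ even. It contains statements (A), (B) and (C) in full.

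| Parameters | Translation designs | Addition designs |
|---|---|---|
| $m=1$, $n\ge6$ | No (Theorem III.1) | Yes (Theorem II.1) |
| $m\ge2$, $n\le2m+2$ | Yes (Theorem IV.6) | Yes (Theorem II.1) |
| $m\ge2$, $n=6m$ or $n\ge8m$ | No (Theorem III.1) | Yes (Theorem II.1) |

Besides the cases $n=4$ and $n=6$ treated in [11], the second row includes $(8,3)$, $(8,4)$ and infinitely many further parameter pairs. One question remains.

**Open Problem V.1.** For $m\ge2$, find the least $n$ for which there are EA-inequivalent $(n,m)$-bent functions with isomorphic translation designs. Theorems III.1 and IV.6 give $2m+4\le n\le6m$. The first case they leave open is $(n,m)=(8,2)$.
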